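\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{thm}[subsection]{Theorem}
\newtheorem{lem}[subsection]{Lemma}
\newtheorem{corol}[subsection]{Corollary}
\newtheorem{rem}[subsection]{Remark}
\theoremstyle{definition}
\newtheorem{Def}[subsection]{Definition}
\newtheorem{Not}[subsection]{Notation}
\newcommand{\CC}{{\mathbb C}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\OOO}{{\mathcal O}}
\newcommand{\EEE}{{\mathcal E}}
\newcommand{\KKK}{{\mathcal K}}
\newcommand{\SSS}{{\mathcal S}}
\newcommand{\TTT}{{\mathcal T}}
\newcommand{\YYY}{{\mathcal Y}}
\newcommand{\pf}{{\it Proof}: }
\newcommand{\eop}{\hfill$\square$\medskip}
\numberwithin{equation}{section}

\title[Optimal vanishing theorems]{Optimal vanishing theorems for ample and
$k$-ample vector bundles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For every Schur power of an ample vector bundle on an $n$-fold we find the best
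bound on $p+q-n$, in terms of the rank and of $n-p$, beyond which $H^{p,q}$
vanishes. It equals the corresponding bound for logarithmic forms on finitely
many Schubert cells. For globally generated bundles twisted by an ample line
bundle, the same cells decide the question for each triple $(n,p,q)$. We deduce
explicit bounds for all partitions, and the optimal form of Sommese's vanishing
theorem for tensor products of $k$-ample bundles.
\end{abstract}

\maketitle

\section{Schur powers of ample vector bundles}

\begin{Def}
A log pair $(X,D)$ is a complex projective manifold $X$ with a reduced simple
normal crossing divisor $D=\sum D_i$, possibly empty. A line bundle $L$ is
admissible for $(X,D)$ if $L+\sum\delta_iD_i$ is ample for some rational numbers
$0\le\delta_i\le1$.
\end{Def}

\begin{Not}
We put $H^{p,q}(X,D;F)=H^q(X,\Omega_X^p(\log D)\otimes F)$. If this group is
non-zero and $n=\dim X$, we say that $F$ has cohomology of type
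$$(a,b,x)=(n-p,\ n-q,\ p+q-n).$$
Thus $a+b+x=n$, and types add in the K\"unneth formula. The bundle $\PP E$
parametrizes hyperplanes of $E$, and $\PP E^*$ lines. Pull-backs are usually
omitted. For a partition $\lambda$ we write $S_\lambda$ for the Schur functor,
$\lambda'$ for the transpose, and
$$|\lambda|_i=\lambda_1+\cdots+\lambda_i,\qquad
c(\lambda)=\sum_i(i-1)\lambda_i.$$
\end{Not}

\begin{Def}
Let $E$ be a vector bundle on a log pair $(X,D)$. To a word $w$ in two letters
$T,U$ we attach a log pair $Y_w(E)$ over $X$ and a vector bundle $E_w$ on it.
Start from $(X,D)$ and $E$, and read $w$ from the left.

The letter $T$ keeps the pair and replaces $E$ by $E\oplus\OOO$.

The letter $U$ replaces $X$ by $\PP(E\oplus\OOO)^*$, adds the divisor
$H=\PP E^*$ to the boundary, and replaces $E$ by $Q=(E\oplus\OOO)/\OOO(-1)$.

If $X$ is a point and $E=0$, the result is denoted by $(Y_w,D_w)$ and $Q_w$.
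\end{Def}

The following properties are immediate from the construction.

1) The rank of $Q_w$ is the number $e$ of letters $T$. Initial letters $U$ have
no effect on $Y_w$, so we take the words indexing the $Y_w$ to begin with $T$.
If $E$ has rank $f$, the fibres of $Y_w(E)\to X$ are isomorphic to $Y_{T^fw}$.

2) The bundle $Q_w$ is a quotient of $\OOO^N$, where $N$ is the length of $w$.
The resulting map to the Grassmannian identifies $Y_w\setminus D_w$ with the
Schubert cell of reduced echelon $e\times N$ matrices whose pivots are at the
letters $T$. Every Schubert cell arises in this way.

3) Each divisor $H$ is relatively ample for its step of the tower. Hence the
trivial line bundle is admissible for $(Y_w,D_w)$.

\begin{Def}
Let $\lambda$ be a non-empty partition with at most $e$ parts. Let
$\TTT_e(\lambda)$ be the set of types of the cohomology of $S_\lambda Q_w$ on
$(Y_w,D_w)$, where $w$ runs over the words with $e$ letters $T$. For $a\ge0$ put
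$$N_e(\lambda,a)=\max\{x'\mid (a',b',x')\in\TTT_e(\lambda),\ a'\le a\}.$$
\end{Def}

By Lemma \ref{chain} below, only words with at most $|\lambda|+a$ letters $U$
contribute. So $N_e(\lambda,a)$ is determined by finitely many explicit
cohomology groups. The word $T^e$ shows that $N_e(\lambda,a)\ge0$.

Let $E$ be ample of rank $e$. Le Potier \cite{LP} proved that $H^{p,q}(X,E)=0$
for $p+q-n\ge e$. Since $S_\lambda E$ is a summand of
$\bigotimes_j\Lambda^{\lambda'_j}E$, a theorem of Sommese \cite{S} gives
\begin{equation}\label{som}
H^{p,q}(X,S_\lambda E)=0\quad\text{for}\quad
p+q-n>\sum_j\lambda'_j(e-\lambda'_j).
\end{equation}
Demailly \cite{D} and Manivel \cite{M} obtained better ranges after a twist by
powers of $\det E$, and Laytimi and Nahm \cite{LN1} found a bound depending on
$n-p$ for hooks. The exact condition for a general partition is posed as an open
problem in \cite{LN1} and \cite[\S2]{LN2}; a conjecture for $p=n$ is in
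\cite{L}. We show that Schubert cells are the extreme cases. This is a
cohomological counterpart of the theorem of Fulton and Lazarsfeld \cite{FL} on
positive polynomials. In both theorems below, $p,q\le n$.

\begin{thm}\label{main}
Put $N=N_e(\lambda,n-p)$.

{\rm(i)} Let $p+q-n>N$. Then $H^{p,q}(X,S_\lambda E)=0$ for every ample bundle
$E$ of rank $e$ on a projective $n$-fold $X$. Also
$H^{p,q}(X,D;S_\lambda E\otimes L)=0$ on a log pair of dimension $n$, if $E$ is
nef of rank $e$ and $L$ is admissible.

{\rm(ii)} Let $0<p+q-n\le N$ and $p-q\ge e|\lambda|$. Then there is a projective
$n$-fold $X$ with an ample bundle $E$ of rank $e$ such that
$H^{p,q}(X,S_\lambda E)\ne0$.
\end{thm}

When $n-p$ and $p+q-n$ are fixed, the inequality $p-q\ge e|\lambda|$ holds for
all large $n$. So $N_e(\lambda,n-p)$ is the best bound which depends only on
$e$, $\lambda$ and $n-p$. We do not claim that it is best possible for each
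small value of $p-q$. For globally generated bundles no such restriction is
needed.

\begin{thm}\label{gg}
Let $p+q>n$. The following are equivalent.

{\rm(i)} There are a projective $n$-fold $X$, a globally generated bundle $E$ of
rank $e$ and an ample line bundle $L$ with
$H^{p,q}(X,S_\lambda E\otimes L)\neq0$.

{\rm(ii)} There is $(a',b',x')\in\TTT_e(\lambda)$ with
$$a'\le n-p,\qquad b'\le n-q,\qquad x'\ge p+q-n.$$
\end{thm}

The proofs rest on five lemmata. The first two use standard covering and slicing
arguments; compare \cite[\S6]{EV} and \cite[Lemma 2.6]{LN1}.

\begin{lem}\label{cover}
{\rm(1)} Let $L$ be admissible for $(X,D)$. There are a finite cover $X'\to X$
by a projective manifold and an ample line bundle $L'$ on $X'$ such that
$H^{p,q}(X,D;F\otimes L)$ embeds in $H^{p,q}(X',F\otimes L')$ for every vector
bundle $F$ on $X$. In particular $H^{p,q}(X,D;L)=0$ for $p+q>\dim X$.

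{\rm(2)} Let $E_1,\ldots,E_m$ and $L$ be nef, let the $\lambda^i$ be non-empty,
and suppose that $\bigotimes S_{\lambda^i}E_i\otimes L$ has cohomology of some
type on $X$. If $L$ is ample, this type also occurs with ample $E_i$ of the same
ranks and $L$ trivial. If some $E_i$ is ample, it also occurs with nef $E_i$ of
the same ranks and $L$ ample.
\end{lem}

\pf (1) Ampleness is open, so we may take $\delta_i=j_i/M$ with $0<j_i<M$.
Kawamata's covering \cite[4.1.12]{La} is a finite cover $\pi:X'\to X$ by a
manifold, with $\pi^*D_i=MD_i'$ and $D_i'$ smooth. Put
$L'=\pi^*L(\sum j_iD_i')$. Pull-back and trace give maps
$$\Omega^p_X(\log D)\to\pi_*\Omega^p_{X'}\big({\textstyle\sum}j_iD_i'\big)
\to\Omega^p_X(\log D)$$
whose composite is $\deg\pi$. Indeed, this can be checked in codimension one.
Over a general point of $D_i$ the cover has the form $z=t^M$, and the trace of a
form with a pole of order less than $M$ is logarithmic. The last assertion
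follows from the Kodaira--Akizuki--Nakano theorem.

(2) A line bundle acquires a root of any given order on a finite cover by a
manifold \cite[4.1.10]{La}, and pull-back is injective on $H^{p,q}$ by the
trace. In the first case, tensor each $E_i$ with a root of $L$ of order
$\sum|\lambda^i|$. In the second, take a root $A$ of high order of an ample line
bundle. Then $E_i\otimes A^{-1}$ is nef and $L\otimes A^{|\lambda^i|}$ is ample.
\eop

\begin{lem}\label{move}
Suppose that a vector bundle $F$ has cohomology of type $(a,b,x)$ on a
projective manifold $X$.

{\rm(1)} If $C$ is a curve of genus two, $F\boxtimes K_C$ has cohomology of
types $(a+1,b,x)$ and $(a,b+1,x)$ on $X\times C$.

{\rm(2)} If $x\ge2$ and $Z$ is a sufficiently ample smooth divisor, $F|_Z$ has
cohomology of type $(a,b,x-1)$.
\end{lem}

\pf Part (1) is the K\"unneth formula. In (2), Serre duality gives
$H^b(X,\Omega_X^a\otimes F^*)\ne0$, with $a+b<n$. Choose $Z$ such that
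$H^j(X,\Omega^i_X\otimes F^*(-tZ))=0$ for all $i$, $j<n$ and $t\ge1$. The
sequences
$$0\to\Omega_Z^{i-1}(-Z)\to\Omega^i_X|_Z\to\Omega_Z^i\to0$$
show by induction on $i$ that $H^j(Z,\Omega_Z^i\otimes F^*(-tZ))=0$ for
$i+j<n-1$ and $t\ge1$. Hence $H^b(X,\Omega_X^a\otimes F^*)$ embeds in
$H^b(Z,\Omega_Z^a\otimes F^*)$.
\eop

\begin{lem}\label{chain}
Let $w$ begin with $T$ and have $e$ letters $T$. Suppose that $S_\lambda Q_w$
has cohomology of type $(a,b,x)$ on $(Y_w,D_w)$. Then

{\rm(1)} $w$ has at most $|\lambda|+a$ letters $U$;

{\rm(2)} $a\le b\le a+e|\lambda|$ and $x\le(e-1)b$;

{\rm(3)} there is a partition $\mu\subset\lambda$ with $c(\mu)\le a$ and
$x\le|\mu|(e-1)-2c(\mu)$.
\end{lem}

\pf We remove the letters of $w$ from the right. Each removal replaces the
current partition $\kappa$ by a partition $\sigma$ which has non-zero cohomology
for the shorter word. We start with $\lambda$ and end with the empty partition.

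For a letter $T$, the summands $S_\sigma E$ of $S_\kappa(E\oplus\OOO)$ satisfy
$\sigma\subset\kappa$, and the type does not change.

Consider a letter $U$ applied to a bundle $E$ of rank $f$, where $1\le f\le e$.
Filter the logarithmic forms by their degree on the base, and use the Leray
spectral sequence of the projection $\pi$. We find $j,d$ and a summand
$S_\sigma E$ of
\begin{equation}\label{direct}
R^{f-d}\pi_*\big(\Omega_\pi^{f-j}(\log H)\otimes S_\kappa Q\big)
\end{equation}
which has cohomology of the current type minus $(j,d,f-j-d)$. We have
$$\Omega_\pi^{f-j}(\log H)=\Lambda^jE\otimes\det E^{*}\otimes\OOO(j-f).$$
Bott's theorem \cite[\S4.1]{W} for the weight $(\kappa_1,\ldots,\kappa_f,f-j)$
leaves two possibilities.

(a) $j=d=f$. Then \eqref{direct} is $S_\kappa(E\oplus\OOO)$, so
$\sigma\subset\kappa$.

(b) $0\le j<d\le f$ and $\kappa_d\ge d-j>\kappa_{d+1}$. Then \eqref{direct} is
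$\Lambda^jE\otimes S_\tau(E\oplus\OOO)$, where
$$\tau=(\kappa_1-1,\ldots,\kappa_d-1,\ d-j-1,\ \kappa_{d+1},\ldots,\kappa_f).$$
By Pieri's rule $|\sigma|_i\le|\tau|_i+\min(i,j)$. Here $|\tau|_i=|\kappa|_i-i$
for $i\le d$, and $|\tau|_i=|\kappa|_{i-1}-j-1$ for $i>d$. Therefore
\begin{equation}\label{sums}
|\sigma|_i\le|\kappa|_i\ \text{ for all }i,\qquad
|\sigma|_i<|\kappa|_i\ \text{ for }i>j.
\end{equation}

The type $(a,b,x)$ is the sum of the triples $(j,d,f-j-d)$. Let $r$ be the
number of steps of kind (b). By \eqref{sums}, $r\le|\lambda|$. There are at most
$a$ steps of kind (a), which proves (1). Part (2) follows, since $d\ge1$ in each
step, $d-j=0$ in kind (a), and $0<d-j\le e$ in kind (b).

Let $\mu$ consist of the first $r$ boxes of $\lambda$, read row by row. By
\eqref{sums}, at most $|\lambda|_i$ steps of kind (b) have $j<i$. Summing over
the steps of kind (b), we get
$$a\ \ge\ \sum j\ \ge\ \sum_{i\ge1}\max(r-|\lambda|_i,0)=c(\mu).$$
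Finally $f-j-d$ is negative in kind (a) and at most $e-1-2j$ in kind (b). This
proves (3).
\eop

\begin{lem}\label{redgg}
Let $E$ be globally generated of rank $e$ and $L$ admissible on $(X,D)$. If
$S_\lambda E\otimes L$ has cohomology of type $(a,b,x)$, there is
$(a',b',x')\in\TTT_e(\lambda)$ with $a'\le a$, $b'\le b$ and $x'\ge x$.
\end{lem}

\pf More generally, suppose that $S_\lambda E_w\otimes L$ has cohomology of type
$(a,b,x)$ on $Y_w(E)$, where $E$ is globally generated of rank $f$ and $E_w$ has
rank $e$. We use lexicographic induction on $(f,\dim X)$.

If $f=0$, then $Y_w(E)=X\times Y_w$. By Lemma \ref{cover}, each type
$(a'',b'',x'')$ of $L$ has $x''\le0$, and of course $a'',b''\ge0$. The K\"unneth
formula gives the claim.

Let $f>0$. The zero scheme $Z$ of a general section $s$ of $E$ is empty or
smooth of codimension $f$, and it is transverse to all strata of $D$. We deform
to its normal cone \cite[Ch.~5]{F}. Blow up $Z\times0$ in $X\times\CC$, with
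exceptional divisor $P$, and let $t$ be the coordinate on $\CC$. The section
$(s,t)$ defines a line subbundle $\OOO(P)\subset E\oplus\OOO$. Its quotient
$\EEE$ restricts to $E$ on every fibre with $t\ne0$.

The fibre $t=0$ is the union of $P=\PP(E|_Z\oplus\OOO)^*$ and the blow-up $X'$
of $X$ along $Z$. They meet transversally along $H=\PP(E|_Z)^*$. We have
$$\EEE|_P=Q,\qquad \EEE|_{X'}=E'\oplus\OOO,\qquad E'=E/\OOO(H).$$
So the special fibre of $Y_w(\EEE)\to\CC$ is the union of $Y^U=Y_{Uw}(E|_Z)$ and
$Y^T=Y_{Tw}(E')$, where $X'$ is given the boundary $D+H$.

Let $\Omega^p$ be the sheaf of relative $p$-forms on $Y_w(\EEE)$ with
logarithmic poles along the boundary and the special fibre. It is locally free,
and on the special fibre there is an exact sequence
$$0\to\Omega^p_{Y^T}(\log)(-H)\to\Omega^p|_{t=0}\to\Omega^p_{Y^U}(\log)\to0,$$
where $(\log)$ refers to the full boundary of each tower. By semicontinuity, the
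type $(a,b,x)$ occurs on $Y^U$ with the line bundle $L$, or on $Y^T$ with the
line bundle $L(-H)$.

The first line bundle is admissible on each component of $Z$. The second is
admissible for $(X',D+H)$, because $L+\sum\delta_iD_i-\varepsilon H$ is ample
for small $\varepsilon>0$. The bundles $E|_Z$ and $E'$ are globally generated,
so the induction hypothesis applies.
\eop

An ample bundle may have no sections at all. The next lemma says that the
conclusion for $a$ and $x$ survives. It is the main step, and is proved in
Section 2.

\begin{lem}\label{rednef}
Let $E_1,\ldots,E_m$ be nef of ranks $e_1,\ldots,e_m$ and $L$ admissible on
$(X,D)$. If $\bigotimes S_{\lambda^i}E_i\otimes L$ has cohomology of type
$(a,b,x)$, there are $(a_i,b_i,x_i)\in\TTT_{e_i}(\lambda^i)$ with
$\sum a_i\le a$ and $\sum x_i\ge x$.
\end{lem}

{\it Proof of Theorems \ref{main} and \ref{gg}}: Theorem \ref{main}(i) follows
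from Lemmata \ref{rednef} and \ref{cover}(2). In Theorem \ref{gg}, (i) implies
(ii) by Lemma \ref{redgg}.

Put $(a,b,x)=(n-p,n-q,p+q-n)$, and let $(a',b',x')$ be as in Theorem
\ref{gg}(ii). Apply Lemma \ref{cover}(1) to the corresponding pair $(Y_w,D_w)$
and its trivial line bundle. We obtain a projective manifold, a globally
generated $E$ and an ample $L$ such that $S_\lambda E\otimes L$ has cohomology
of type $(a',b',x')$. Lemma \ref{move} changes this type into $(a,b,x)$, keeping
$E$ globally generated and $L$ ample. The dimension is then $a+b+x=n$. This
completes Theorem \ref{gg}.

For Theorem \ref{main}(ii), take $(a',b',N)\in\TTT_e(\lambda)$ with $a'\le a$.
By Lemma \ref{chain}(2), $b'\le a+e|\lambda|\le b$. Now use Theorem \ref{gg} and
Lemma \ref{cover}(2).
\eop

\section{Proof of Lemma \ref{rednef}}

In place of a section of $E$ we use the function $\xi(v)$ on the total space of
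$E\oplus E^*$. Its critical locus is the base. This is the Cayley trick, as used
in Dwork cohomology \cite{DMSS}. We let $v$ go to infinity, where the function
has a pole, and use the adapted logarithmic forms of Katzarkov, Kontsevich and
Pantev \cite{KKP}. The base is enlarged at each step, so we first describe the
spaces which occur.

\begin{Def}
A stage $\SSS$ consists of a log pair $(B,D)$, finitely many nef bundles $V_i$
on $B$, and line subbundles $\ell_i\subset V_i$ for $i$ in some subset $J$ of
the indices.

Let $M$ be the total space of $\bigoplus V_i^*$, with points $(\xi_i)$ and
boundary
$$\Delta=D+\sum_{i\in J}\{\xi_i|_{\ell_i}=0\}.$$
Let $\overline M\supset M$ be the fibre product over $B$ of the bundles
$\PP(V_i\oplus\OOO)$. Put $M_\infty=\overline M\setminus M$, and let
$\overline\Delta$ be the sum of $M_\infty$ and the closure of $\Delta$. A line
bundle on $B$ is admissible for $\SSS$ if it is admissible for the log pair
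$(\overline M,\overline\Delta)$.
\end{Def}

Each component of $M_\infty$ is nef, being a divisor of
$\OOO_{\PP(V_i\oplus\OOO)}(1)$.

\begin{Def}
Let $E$ be a bundle on $B$ and $w$ a word, and let $h$ be the relative dimension
of $Y_w(E)$ over $B$. Give $Y=Y_w(E)\times_BM$ the boundary coming from both
factors, and let $F$ be a bundle on $Y_w(E)$. The scaling of the fibres of $M$
grades $H^q(Y,\Omega_Y^p(\log)\otimes F)$, linear functions having weight one.
If the part of weight $k$ is non-zero, we say that $F$ has cohomology over
$\SSS$ of
$$\text{level}\quad \dim B+|J|+h+k-p\qquad\text{and excess}\quad p+q-\dim Y.$$
\end{Def}

For the empty word and the stage without any $V_i$, level and excess are the
entries $a$ and $x$ of the type.

\begin{lem}\label{base}
For the empty word, the cohomology over $\SSS$ of any vector bundle on $B$ has
level $\ge0$. That of an admissible line bundle $L$ has excess $\le0$.
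\end{lem}

\pf Locally over $B$, the sheaf $\Omega^1_M(\log\Delta)$ has a basis consisting
of $\dim B+|J|$ forms of weight zero and some forms of weight one. Functions
have non-negative weight. So a $p$-form has weight at least $p-\dim B-|J|$,
which is the first claim. Next,
$$H^q(M,\Omega^p_M(\log\Delta)\otimes L)=\varinjlim_t\
H^{p,q}(\overline M,\overline\Delta;L(tM_\infty)).$$
As $M_\infty$ is nef, $L(tM_\infty)$ is admissible for $t\ge0$. Apply Lemma
\ref{cover}(1).
\eop

Let $E$ be a nef bundle of rank $f\ge1$ on $B$. We form two new stages.

The stage $\SSS_U$ is obtained by adding $E$ to the list of the $V_i$, without a
line subbundle.

The stage $\SSS_T$ is obtained by pulling $\SSS$ back to $\PP E^*$ and adding
$E$ with its tautological line subbundle $\ell$. On $\PP E^*$ we have the nef
bundle $E'=E/\ell$ of rank $f-1$.

A line bundle which is admissible for $\SSS$ is admissible for both. Indeed, the
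new component of $M_\infty$ is relatively ample for
$\overline M_U\to\overline M$, and the closure of $\{\xi|_\ell=0\}$ is
relatively ample for $\overline M_T\to\overline M_U$. It suffices to add them
successively with small positive coefficients.

\begin{lem}\label{step}
Let $G$ be any vector bundle on $B$. Suppose that $S_\lambda E_w\otimes G$ has
cohomology of level $a$ and excess $x$ over $\SSS$. Then the same is true of
$S_\lambda E_{Uw}\otimes G$ over $\SSS_U$, or of $S_\lambda E'_{Tw}\otimes G$
over $\SSS_T$.
\end{lem}

\pf Put
$$Y=Y_w(E)\times_BM,\qquad \YYY=Y_{Uw}(E)\times_BM_U,\qquad
F=S_\lambda E_{Uw}\otimes G.$$
Then $\dim\YYY=\dim Y+2f$. Let $[v:u]$ be the point of $\PP(E\oplus\OOO)^*$
given by the first letter $U$, and let $\xi\in E^*$ be the new coordinate of
$M_U$. Write the boundary of $\YYY$ as $H+\Gamma$, where $H=\{u=0\}$, and put
$I=H\cap\{\xi(v)=0\}$.

On $H$ we have $Q=E'\oplus\OOO$. Therefore $H$, with the boundary $\Gamma|_H+I$,
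is $Y_{Tw}(E')\times_{\PP E^*}M_T$, and $F|_H=S_\lambda E'_{Tw}\otimes G$. Off
$H$ we have $Q=E$. Therefore $\YYY\setminus H$ is the total space of
$E\oplus E^*$ over $Y$, and $F$ is pulled back from $S_\lambda E_w\otimes G$
there.

Consider the rational function $\varphi=\xi(v)/u$. Write
$\Omega^t=\Omega^t_\YYY(\log(H+\Gamma))$ and
$$\KKK^t=\{\omega\in\Omega^t\mid d\varphi\wedge\omega\in\Omega^{t+1}\}.$$
Then $(\KKK^\bullet,d\varphi\wedge)$ is a complex with $\OOO$-linear
differential. We examine it near $H$ and off $H$.

Near a point of $H$, normalize one component of $v$ to be $1$. Then $u$ and
$y=\xi(v)$ are part of a coordinate system in which $\Gamma$ is defined by the
other coordinates $z_i$. We have $d\varphi=\theta/u$, where
$$\theta=dy-y\,\frac{du}u.$$
A basis of $\Omega^1$ is given by $\theta$, $du/u$ and forms $\omega_i$, each
equal to $dz_i$ or $dz_i/z_i$. Let $A^\bullet$ be the exterior algebra over
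$\OOO$ on $du/u$ and the $\omega_i$. Then
$$\Omega^t=A^t\oplus\theta\wedge A^{t-1},\qquad
\KKK^t=uA^t\oplus\theta\wedge A^{t-1}.$$
As $d\varphi\wedge u\alpha=\theta\wedge\alpha$, the complex $\KKK^\bullet$ is
exact near $H$.

Moreover $\Omega^t/\KKK^t=\Lambda^tR$, where $R$ is the quotient of
$\Omega^1|_H$ by the line subbundle spanned by $\theta$. The natural map
$\Omega^1_H(\log\Gamma|_H)\to R$ sends $\omega_i$ to $\omega_i$ and $dy$ to
$y\,du/u$. So it extends to an isomorphism
$\Omega^1_H(\log(\Gamma|_H+I))\simeq R$. We get an exact sequence
\begin{equation}\label{key}
0\to\KKK^t\to\Omega^t_\YYY(\log(H+\Gamma))\to
\Omega^t_H(\log(\Gamma|_H+I))\to0 .
\end{equation}

Off $H$, put $u=1$ and choose a local frame of $E$. Then
$d\varphi=\sum(\xi_i\,dv_i+v_i\,d\xi_i)$. Thus $\KKK^\bullet$ is the tensor
product of the Koszul complex of the regular sequence $(v_i,\xi_i)$ with the
logarithmic forms of $Y$. Its cohomology sheaves are supported on
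$Y=\{v=\xi=0\}$, and in degree $t$ we get
\begin{equation}\label{coh}
\Omega_Y^{t-2f}(\log)\wedge dv_1\wedge\cdots\wedge dv_f\wedge
d\xi_1\wedge\cdots\wedge d\xi_f .
\end{equation}
Along $Y$ the last factor does not depend on the frame. So \eqref{coh} is
globally isomorphic to $\Omega_Y^{t-2f}(\log)$.

Now tensor with $F$, and push forward along the affine map
$\YYY\to Y_{Uw}(E)$. All sheaves become bigraded by the weight along $M$ and the
weight in $\xi$, and \eqref{key} respects both gradings. The form $d\varphi$ has
weight $(0,1)$, and \eqref{coh} has weight $f$ in $\xi$.

Let the given cohomology be the weight $k$ part of
$H^q(Y,\Omega_Y^p(\log)\otimes F)$. Let $C^t$ be the part of $\KKK^t\otimes F$
of weight $(k,t-p-f)$. Then $C^\bullet$ is a complex. By \eqref{coh} it has a
single cohomology sheaf, in degree $p+2f$, namely the weight $k$ part of
$\Omega^p_Y(\log)\otimes F$. So its hypercohomology in degree $p+q+2f$ is
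non-zero. Consequently $H^{t'}(C^t)\ne0$ for some $t,t'$ with $t+t'=p+q+2f$.

By \eqref{key}, one of the groups
$$H^{t'}(\YYY,\Omega^t_\YYY(\log)\otimes F),\qquad
H^{t'-1}(H,\Omega^t_H(\log)\otimes F)$$
is non-zero in total weight $k+t-p-f$. In both cases the excess is
$p+q-\dim Y=x$. In both cases $\dim B+|J|+h$ has increased by $f$: in the first
through $h$, in the second by $f-1$ through $B$ and by $1$ through $J$. Hence
the level is still $a$.
\eop

We can now prove Lemma \ref{rednef}. Suppose that $S_\lambda E\otimes G$ has
cohomology of level $a$ and excess $x$ over some stage, with $E$ nef of rank
$e$. Apply Lemma \ref{step} repeatedly, starting with the empty word, as long as
the rank of the bundle $E$ is positive. Each application puts a letter in front
of $w$. The rank of $E_w$ remains $e$, so at most $e$ letters $T$ are added.

The number of letters $U$ is bounded as well. Suppose that the current bundle
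has rank $f>0$. Filter the forms on $Y_w(E)\times_BM$ by their degree on $M$,
and use the Leray spectral sequence over $M$. The direct images are vector
bundles pulled back from $B$, and their fibres are the cohomology groups of
$S_\lambda Q_{T^fw}$. So $a=a'+a''$, where $a'$ is the first entry of a type
occurring on $Y_{T^fw}$ and $a''$ is a level occurring on $M$. By Lemma
\ref{base}, $a''\ge0$. By Lemma \ref{chain}(1), $w$ has at most $|\lambda|+a$
letters $U$.

The process therefore ends with $E=0$. At that point the space is
$M\times Y_w$. By the K\"unneth formula there is
$(a',b',x')\in\TTT_e(\lambda)$ such that $G$ has cohomology of level $a-a'$ and
excess $x-x'$ over the final stage.

Start from $(X,D)$ and do this for $E_1,\ldots,E_m$ in turn, each time taking
for $G$ the product of $L$ and the remaining Schur powers. The $E_i$ stay nef
under pull-back, and $L$ stays admissible. In the end $L$ has cohomology of
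level $a-\sum a_i$ and excess $x-\sum x_i$. Lemma \ref{base} gives the two
inequalities.
\eop

\section{Explicit bounds}

We do not have a closed formula for $N_e(\lambda,a)$ in general. The following
estimates hold for all partitions. They determine its growth with the rank, and
its exact value in several cases.

\begin{thm}\label{explicit}
{\rm(1)} One has
$$N_e(\lambda,a)\le\max\{|\mu|(e-1)-2c(\mu)\mid\mu\subset\lambda,\
c(\mu)\le a\}.$$

{\rm(2)} Let $\mu\subset\lambda$ with $c(\mu)\le a$. Suppose that every column
of $\lambda/\mu$ has at most $s$ boxes, and that $\mu$ has at most $e-s$ parts.
Then
$$N_e(\lambda,a)\ge|\mu|(e-s-1)-2c(\mu).$$
\end{thm}

\pf Part (1) is Lemma \ref{chain}(3). In (2) we may assume $r=|\mu|>0$. Put
$f=e-s$. Let $X$ be the Grassmannian of $f$-dimensional quotients of
$\CC^{f+r}$, with universal subbundle $R$ and quotient bundle $Q$. Then
$$\Omega_X^i=\bigoplus_{|\nu|=i}S_{\nu'}R\otimes S_\nu Q^*,$$
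and by Bott's theorem each non-zero summand has non-zero $H^i$.

Take $\nu_i=\mu_{i+1}+\mu_{i+2}+\cdots$ and $\gamma=(r,\nu_1,\nu_2,\ldots)$.
Then $|\nu|=c(\mu)$, and $\gamma$ fits in an $f\times r$ rectangle. The skew
diagram $\gamma/\nu$ consists of rows of lengths $\mu_1,\mu_2,\ldots$, no two of
which share a column. So $S_\gamma Q^*$ is a summand of
$S_\nu Q^*\otimes S_\mu Q^*$. Also $S_{\gamma'}R=S_{\nu'}R\otimes\det R$. It
follows that
$$H^{|\gamma|}(X,\Omega_X^{|\nu|}\otimes S_\mu Q^*\otimes\det Q^*)\neq0 .$$
By Serre duality, $S_\mu Q\otimes\det Q$ has cohomology of type
\begin{equation}\label{example}
\big(c(\mu),\ c(\mu)+r,\ r(f-1)-2c(\mu)\big).
\end{equation}
The hypothesis on $\lambda/\mu$ makes $S_\mu Q$ a summand of
$S_\lambda(Q\oplus\OOO^s)$. Now apply Theorem \ref{main}(i) with $L=\det Q$.
\eop

\begin{corol}\label{values}
{\rm(1)} Let $\lambda$ have $l$ parts, and let $e\ge2l-1$. Read the boxes of
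$\lambda$ row by row, and let $\mu$ be the longest initial segment with
$c(\mu)\le a$. Then
$$|\mu|(e-l)-2c(\mu)\ \le\ N_e(\lambda,a)\ \le\ |\mu|(e-1)-2c(\mu).$$
In particular $N_e(\lambda,a)=|\mu|\,e+O(1)$ as $e\to\infty$.

{\rm(2)} If $a\ge c(\lambda)$, then
$N_e(\lambda,a)=\sum_j\lambda'_j(e-\lambda'_j)$.

{\rm(3)} Let $\lambda=(\alpha+1,1^{\beta-1})$ with $\beta\le e$, and let $\rho$
be the largest integer such that $\rho\le\beta$ and $\binom\rho2\le a$. Then
$$N_e(\lambda,a)=(\rho+\alpha)(e-\beta)+\alpha(\rho-1).$$
\end{corol}

\pf (1) Initial segments minimize $c$ among subdiagrams of a given size, and a
box in row $i\le l$ contributes $e+1-2i\ge0$ to the bound of Theorem
\ref{explicit}(1). This gives the upper bound. Since $\mu$ contains the first
row, we can take $s=l-1$ for the lower bound.

By Theorem \ref{main}(ii), $N_e(\lambda,a)$ is at most any non-negative bound
for $p+q-n$ which is valid for all ample bundles of rank $e$ when $n-p=a$. In
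(2) we use \eqref{som} for the upper bound, and $\mu=\lambda$, $s=0$ for the
lower one.

In (3), let $\delta$ be the largest integer with $\binom\delta2\le a$. The
theorem on hooks \cite[Theorem 2.1]{LN1}, \cite[Theorem 2.7]{LN2} states that
$H^{p,q}(X,S_\lambda E)=0$ for ample $E$ if
$p+q-n>(\delta+\alpha)(e-\beta)+\alpha(\delta-1)$. This is the upper bound when
$\delta\le\beta$, and (2) covers the other case. For the lower bound take
$\mu=(\alpha+1,1^{\rho-1})$ and $s=\beta-\rho$.
\eop

For globally generated bundles there is one vanishing range which serves all
Schur powers at once. There is also the symmetry between $p$ and $q$ whose
absence is discussed in \cite[\S1]{M}.

\begin{corol}\label{uniform}
Let $E$ be globally generated of rank $e$ and $L$ ample on a projective $n$-fold
$X$. Then $H^{p,q}(X,S_\lambda E\otimes L)=0$ if
$$p+q-n>(e-1)(n-q)\qquad\text{or}\qquad
p+q-n>N_e\big(\lambda,\min(n-p,n-q)\big).$$
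In particular $H^q(X,K_X\otimes S_\lambda E\otimes L)=0$ for $q>n-n/e$ and every
$\lambda$.
\end{corol}

\pf Combine Lemma \ref{redgg} with the inequalities $x'\le(e-1)b'$ and
$a'\le b'$ of Lemma \ref{chain}(2).
\eop

\begin{rem}
The first bound is attained, by \eqref{example} with $\mu=(r)$ and $f=e$. It
fails for ample bundles in general: if $n\ge2$ and $\Omega_X^1$ is ample, then
$H^{n-1,n}(X,\Omega^1_X)\ne0$. In view of Lemma \ref{cover}(2), the inequality
$b'\le b$ of Lemma \ref{redgg} cannot be added to Lemma \ref{rednef}.
\end{rem}

\section{Tensor products of $k$-ample vector bundles}

\begin{Def}
Following Sommese \cite{S}, a vector bundle $E$ on a projective manifold is
$k$-ample if some positive power of $\OOO_{\PP E}(1)$ is globally generated and
the morphism which it defines has no fibre of dimension greater than $k$.
\end{Def}

Such a bundle is nef, and it is ample if $k=0$. Sommese proved a vanishing
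theorem for tensor products of exterior powers of globally generated $k$-ample
bundles. Laytimi and Nahm removed the global generation in
\cite[Proposition 3.8]{LN4}: if $E_i$ is $k_i$-ample of rank $e_i$, then
$H^{p,q}(X,\bigotimes\Lambda^{s_i}E_i)=0$ for
\begin{equation}\label{old}
p+q-n>\sum_is_i(e_i-s_i)+\min_ik_i.
\end{equation}
In \cite{LN3} they gave another theorem for ample products of exterior powers,
and showed it to be optimal for some values of the parameters. We now find the
optimal bound for arbitrary Schur powers. The number $n-p$ has to be shared
among the factors.

\begin{thm}\label{kample}
Let $\lambda^i$ be a non-empty partition with at most $e_i$ parts, for
$i=1,\ldots,m$, and put
$$N(a)=\max_{a_1+\cdots+a_m=a}\ \sum_iN_{e_i}(\lambda^i,a_i).$$
Let $E_i$ be nef of rank $e_i$ and $L$ a nef line bundle on a projective
$n$-fold $X$. If one of $E_1,\ldots,E_m,L$ is $k$-ample, then
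$$H^{p,q}(X,S_{\lambda^1}E_1\otimes\cdots\otimes S_{\lambda^m}E_m\otimes L)=0
\quad\text{for}\quad p+q-n>N(n-p)+k.$$
Conversely, let $p\le n$, $0<p+q-n\le N(n-p)+k$ and
$p-q\ge\sum e_i|\lambda^i|$. Then this group is non-zero for some $n$-fold $X$,
some $k$-ample bundles $E_i$ and $L=\OOO_X$.
\end{thm}

\pf Write $F=\bigotimes S_{\lambda^i}E_i\otimes L$. For $k=0$ the vanishing
follows from Lemmata \ref{rednef} and \ref{cover}(2). Let $k>0$. We may assume
$n>0$. Let $E$ be the $k$-ample bundle, $\pi:\PP E\to X$ the projection, and
$\phi$ the morphism of the definition.

We first find a smooth ample divisor $Z$ such that $E|_Z$ is $(k-1)$-ample. Let
$A$ be very ample and $t>\dim\PP E$. Consider the closed set of pairs
$(y,Z)\in\PP E\times|tA|$ such that $\phi^{-1}\phi(y)\cap\pi^{-1}Z$ has
dimension $k$ at $y$. For fixed $y$, the divisor $Z$ must contain the image of
one of the $k$-dimensional components of $\phi^{-1}\phi(y)$. The map $\pi$ is
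finite on the fibres of $\phi$, so this image has positive dimension and imposes
at least $t+1$ conditions on $Z$. The set of pairs thus has smaller dimension
than $|tA|$, and a general $Z$ has the required property.

The residue sequence gives an exact sequence
$$H^{p-1,q-1}(Z,F)\to H^{p,q}(X,F)\to H^{p,q}(X,Z;F).$$
The left term vanishes by induction on $k$, since $n-p$ is unchanged and $p+q-n$
drops by one. The right term vanishes by Lemma \ref{rednef}, since the nef line
bundle $L$ is admissible for $(X,Z)$.

For the converse put $a=n-p$ and $b=n-q$. Choose types
$(a_i,b_i,x_i)\in\TTT_{e_i}(\lambda^i)$ with $\sum a_i\le a$ and
$\sum x_i=N(a)$. By Lemma \ref{chain}(2), $\sum b_i\le b$. Take the product of
the corresponding pairs $(Y_w,D_w)$, and apply Lemmata \ref{cover}(1),
\ref{move}(1) and \ref{cover}(2) in this order. We get ample bundles $E_i$ such
that $\bigotimes S_{\lambda^i}E_i$ has cohomology of type $(a,b,N(a))$. On the
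product with $\PP^k$ these bundles are $k$-ample, and the type $(a,b,N(a)+k)$
occurs. Restriction preserves $k$-ampleness, so Lemma \ref{move}(2) lowers the
last entry to $p+q-n$.
\eop

Together with Corollary \ref{values}(3) for $\alpha=0$, this gives the best form
of \eqref{old}.

\begin{corol}
Let $E_i$ be $k_i$-ample of rank $e_i$ on a projective $n$-fold $X$, and let
$1\le s_i\le e_i$. Then $H^{p,q}(X,\bigotimes\Lambda^{s_i}E_i)=0$ if
$$p+q-n>\min_ik_i+\max\Big\{\sum_i\rho_i(e_i-s_i)\ \Big|\ 1\le\rho_i\le s_i,\
\sum_i\binom{\rho_i}2\le n-p\Big\}.$$
For no value of $n-p$ can the right hand side be lowered, as long as it is
positive.
\end{corol}

For example, take $m$ ample bundles of rank $e$, all $s_i=2$, and $p=n-1$. The
bound in \eqref{old} is $2m(e-2)$, while the optimal one is $(m+1)(e-2)$.

\end{document}
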